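# Explorability and ω-explorability of parity automata are EXPTIME-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** An automaton on infinite words is *explorable* if finitely many runs, built online, suffice to accept every word of its language. It is *ω-explorable* if countably many suffice. Hazard, Idir and Kuperberg left open whether these properties are decidable for parity automata, the second already for Büchi automata. We show that both problems are EXPTIME-complete. The proof extends the flow–cut method of Colcombet, Fijalkow and Ohlmann to populations whose tokens are linearly ordered.

## 1. Introduction

A *parity automaton* $A$ has a finite state set $Q$, an initial state $q_0$, and transitions labelled by a letter of $\Sigma$ and a priority in $\mathbb N$. Automata are nondeterministic and complete. A run is accepting if the largest priority seen infinitely often is even. An $[i,j]$-automaton uses priorities $i,\dots,j$. Büchi automata are the $[1,2]$-automata.

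A *resolver* assigns to each finite word $u$ a run on $u$ from $q_0$, so that the run on $ua$ extends the run on $u$. It accepts an infinite word if the limit run is accepting. A family of resolvers *covers* a language $L$ if each word of $L$ is accepted by some member.

The automaton $A$ is *history-deterministic* if one resolver covers $L(A)$. It is *explorable* if finitely many do, and *ω-explorable* if countably many do. These are the token-game notions of [HK, HIK], since a strategy for moving a family of tokens is a family of resolvers.

### Previous results

The best known results are due to Hazard and Kuperberg [HK] and to Hazard, Idir and Kuperberg [HIK].

| Problem | Known to be EXPTIME-complete | Decidability left open |
|---|---|---|
| Explorability | finite words, Büchi, $[0,2]$ | $[1,3]$ and above |
| ω-explorability | safety, co-Büchi | Büchi and above |

These results build on the EXPTIME-completeness of adversarial population control with a reachability objective [BDGGG]. Random population control was proved decidable in [CFO] and EXPTIME-complete in [GMT].

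### New results

**Theorem 1.** Given parity automata $A$ and $B$ over the same alphabet, one can decide in exponential time whether $L(B)$ is covered by finitely many resolvers of $A$, and whether it is covered by countably many. The number of priorities is part of the input.

**Corollary 2.** The following problems are EXPTIME-complete.

1. Explorability of parity automata.
2. ω-explorability of parity automata, and of Büchi automata.
3. Parity population control: a controller chooses letters and an opponent moves $k$ tokens in a parity automaton. Can the controller, for every $k$, force all $k$ runs to be accepting?

*Proof.* For the first two upper bounds take $B=A$. For the third, add 1 to every priority. A winning strategy of the opponent is then a family of $k$ resolvers covering $\Sigma^\omega$, and the game is determined. Hardness is inherited from the special cases in [HK, BDGGG]. ∎

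We also characterise ω-explorability by a finite number of runs. A *restarting resolver* may, on reading a letter, jump to any state reachable from $q_0$ on the input read so far. It accepts if it jumps finitely often and satisfies the parity condition.

**Theorem 3.** An ω-regular language is covered by countably many resolvers of $A$ if and only if it is covered by finitely many restarting resolvers of $A$.

### Method

Colcombet, Fijalkow and Ohlmann [CFO] view a move of a population as a flow, and reduce their game to a one-player problem about sequences of flows. They then use max-flow min-cut duality to replace the unboundedly many tokens by a cut that an automaton can follow.

We use the same plan. To express parity conditions we order the tokens, and both steps then need new proofs. The reduction to one player uses the dual Ramsey theorem (Section 4). Max-flow min-cut is replaced by a circulation-or-cut theorem for ordered flows (Section 5).

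Several other ideas are borrowed. Our flows and cuts refine the transfer graphs and accumulators of [BDGGG]. The reduction to a safety game is in the spirit of Rabin measures [KK]. Ramsey canonisation is a standard method; see [BPT]. The layering in Section 6 is familiar from termination analysis [Ben].

Besides the dual Ramsey theorem, stated in Section 4, the upper bounds use three standard facts.

- A parity automaton can be determinised in exponential time, with polynomially many priorities [Pit].
- The winner of a finite game with an ω-regular condition has a finite-memory winning strategy [BL].
- Parity games are positionally determined. A game of size $m$ with $p$ priorities can be solved in time $m^{O(p)}$ [Zie].

In our auxiliary parity *games*, Eve wins if the **least** priority seen infinitely often is even.

## 2. Ordered population games

A *list* is a word without repeated letters. For a word $u$, let $\mathrm{red}(u)$ be the list obtained by keeping only the first occurrence of each letter.

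An *ordered population game* consists of:

- a finite deterministic control, with states $D$, initial state $d_0$ and transition function $\delta:D\times\Sigma\to D$;
- a set $S$ of $n$ token states, with an initial state $s_0$;
- a finite set $T$ of transitions, each with a source and a target in $S$;
- for each $(d,a)\in D\times\Sigma$, a set of nonempty *legal* lists over $T$.

For a word $t$ over $T$, write $\mathrm{src}(t)$ and $\mathrm{tgt}(t)$ for its words of sources and targets.

The $k$-token game $G_k$ has positions $(d,c)\in D\times S^k$ and starts at $(d_0,s_0^k)$. In each round Spoiler picks a letter $a$. Eve picks $t\in T^k$ such that $\mathrm{src}(t)=c$ and $\mathrm{red}(t)$ is legal for $(d,a)$. Play continues from $(\delta(d,a),\mathrm{tgt}(t))$. Eve loses if she cannot move, and wins every infinite play.

**Theorem 4.** Suppose legality can be tested in polynomial time. Whether Eve wins $G_k$ for some $k$ is decidable in time $(2|D||\Sigma|)^{\mathrm{poly}(n+|T|)}$.

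Section 3 proves Theorem 3 and derives Theorem 1 from Theorem 4. Sections 4–6 prove Theorem 4.

## 3. From resolvers to ordered games

Fix $A$ and $L=L(B)$. As control, take the product of a deterministic parity automaton for $L$ with the subset automaton of $A$. A control state $d$ thus determines the set $\mathrm{Reach}(d)$ of currently reachable states of $A$. Let $\beta(d,a)$ be the priority of the control transition.

We treat ordinary and restarting resolvers together. Let $\Delta(d,a)$ be the set of $a$-transitions $(q,\alpha,q')$ of $A$, where $\alpha$ is the priority. In the restarting case, also include every $(q,\top,q')$ with $q'\in\mathrm{Reach}(\delta(d,a))$. Here $\top$ is an odd priority larger than all others.

A token state is a pair $(q,m)$, where $q\in Q$ and the *mode* $m$ is one of:

- idle;
- on;
- $\mathrm{acc}_p$, for an even priority $p$ of $A$;
- $\mathrm{rej}_p$, for an odd priority $p$ of the control.

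Put $s_0=(q_0,\text{idle})$ and $T=S\times\{-,0,+\}\times S$. For each $(q,\alpha,q')\in\Delta(d,a)$ and all modes $m,m'$, we *permit* at $(d,a)$ a transition from $(q,m)$ to $(q',m')$ with the following sign.

| Modes | Sign |
|---|---|
| $m\ne m'$ | $+$ if $m$ is idle, and $-$ otherwise |
| $m=m'\in\{\text{idle},\text{on}\}$ | $0$ |
| $m=m'=\mathrm{acc}_p$ | $0,+,-$ according as $\alpha<p$, $\alpha=p$, $\alpha>p$ |
| $m=m'=\mathrm{rej}_p$ | the same, with $\beta(d,a)$ in place of $\alpha$ |

A list of permitted transitions is legal if it has a nonzero sign and its first nonzero sign is $+$.

After its last $-$, a token changes mode at most once. Hence:

**(∗)** If a token receives infinitely many $+$ and finitely many $-$, then its run is accepting or the input is outside $L$.

We also define a parity game $P_k$ on the positions of $G_k$. In it Eve may use any permitted transitions, without regard to legality. If the first nonzero sign of a round belongs to token $j$, the round has priority $2j$ for $+$ and $2j-1$ for $-$. If all signs are zero, it has priority $2k+1$.

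**Proposition 5.** In both the ordinary and the restarting case, the following are equivalent:

- (a) finitely many resolvers cover $L$;
- (b) Eve wins some $G_k$;
- (c) Eve wins some $P_k$.

*Proof.* Legal moves have even priorities, so (b) implies (c).

If the least priority seen infinitely often in a play of $P_k$ is $2j$, then (∗) applies to token $j$. A winning strategy in $P_k$ therefore gives $k$ resolvers covering $L$. So (c) implies (a).

Assume (a). The resolvers form a winning strategy in a finite game with the ω-regular condition "the input is outside $L$, or some run is accepting". Choose a winning strategy with finite memory. It is described by a finite graph $H$ with one outgoing edge per vertex and letter. Each edge carries a control transition and one transition for each resolver. We may assume that every vertex is reachable and that the initial vertex has no incoming edge.

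An *$H$-token* is a choice of one resolver and of a mode for each vertex of $H$, idle at the initial vertex. It has a sign on every edge of $H$.

*Claim.* For every nonempty set $E$ of edges of $H$, some $H$-token has no $-$ on $E$ and at least one $+$ on $E$.

Suppose first that an edge $y\to y'$ of $E$ lies on no cycle of $E$. Use any resolver, with mode on at the vertices reachable from $y'$ through $E$, and idle elsewhere. This token has no $-$ on $E$, and has $+$ on $y\to y'$.

Otherwise, no edge of $E$ joins two different strongly connected components of $E$. Take a component $C$ containing an edge. Some input makes $H$ traverse exactly the $E$-edges of $C$ infinitely often. So on these edges, either the largest control priority $p$ is odd, or the largest priority $p$ of some resolver is even. Use mode $\mathrm{rej}_p$ on $C$ in the first case. In the second case use that resolver, with mode $\mathrm{acc}_p$ on $C$. Use idle outside $C$. This proves the claim.

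Start with all edges of $H$. Repeatedly choose a token by the claim and delete the edges on which it has $+$, until no edge remains. An edge deleted at stage $j$ has sign $0$ for the first $j-1$ tokens and sign $+$ for token $j$. Moving these tokens along $H$ is therefore always legal, which proves (b). ∎

**Proof of Theorem 3.** Suppose finitely many restarting resolvers cover $L$. For each such resolver $\sigma$ and each finite word $u$, define an ordinary resolver as follows. Along $u$, it follows a fixed run ending in the state that $\sigma$ reaches on $u$. After $u$, it copies $\sigma$ until $\sigma$ jumps. In all other situations it moves arbitrarily. These countably many resolvers cover $L$.

Conversely, suppose that resolvers $\sigma_1,\sigma_2,\dots$ cover $L$, but no finite family of restarting resolvers does. By Proposition 5, Spoiler has a positional winning strategy $\tau_k$ in the restarting version of $P_k$, for every $k$.

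Create a token for each $i$, each round $s$, and each mode $m$ of the form $\mathrm{acc}_p$ or $\mathrm{rej}_p$. It follows $\sigma_i$ and switches from idle to $m$ in round $s$. After its first $-$, it returns to idle forever. Number these tokens $1,2,\dots$. On every input, each token receives at most two $-$ signs. Moreover, some token receives infinitely many $+$ signs: an acc-token if the input is in $L$, and a rej-token otherwise.

By the pigeonhole principle, we can inductively choose letters $a_1,a_2,\dots$ and infinite sets of integers $I_1\supseteq I_2\supseteq\cdots$ with the following property. For every $k\in I_\ell$, the strategy $\tau_k$ plays $a_\ell$ at the position that tokens $1,\dots,k$ reach on $a_1\cdots a_{\ell-1}$.

Let token $j$ receive infinitely many $+$ on $a_1a_2\cdots$. Choose times $s<\ell$ such that:

- the control state and the states of tokens $1,\dots,j$ agree at times $s$ and $\ell$;
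- in rounds $s+1,\dots,\ell$, none of these tokens receives $-$, and token $j$ receives a $+$.

Take $k\in I_\ell$ with $k\ge j$. Against $\tau_k$, Eve follows tokens $1,\dots,k$ for $\ell$ rounds, with one change. In round $\ell$, each token after the $j$-th jumps to the state and mode it had at time $s$. This is permitted, because the reachable set is the same at both times.

The position at time $\ell$ now equals the position at time $s$. Eve repeats this cycle forever. Its least priority is even, which contradicts the choice of $\tau_k$. ∎

**Proof of Theorem 1.** In both versions of the game, $|D|$ is exponential, while $n$ and $|T|$ are polynomial. Apply Theorem 4, Proposition 5 and Theorem 3. ∎

## 4. Reduction to a one-player flow problem

Fix an arbitrary ordered population game. An *ordered flow* is a list $e$ of transitions. Put
$$\mathrm{pre}(e)=\mathrm{red}(\mathrm{src}(e)),\qquad \mathrm{post}(e)=\mathrm{red}(\mathrm{tgt}(e)).$$
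If $\mathrm{red}(t)=e$, then $\mathrm{src}(t)$ reduces to $\mathrm{pre}(e)$ and $\mathrm{tgt}(t)$ reduces to $\mathrm{post}(e)$.

From now on we identify a token with its sequence of consecutive transitions. A *realisation* of ordered flows $u_1,\dots,u_\ell$ is a finite sequence of tokens of length $\ell$ such that, for each $i$, the word of their $i$-th transitions reduces to $u_i$.

**Lemma 6.** If $\mathrm{post}(u_i)=\mathrm{pre}(u_{i+1})$ for all $i<\ell$, then $u_1,\dots,u_\ell$ has a realisation.

*Proof.* For $\ell=1$, take one token per transition. Now suppose $u_1,\dots,u_{\ell-1}$ is realised.

Call a transition of $u_\ell$ *leading* if it is the first in $u_\ell$ with its source. Extend each token by the leading transition out of its last state. Since $\mathrm{post}(u_{\ell-1})=\mathrm{pre}(u_\ell)$, the leading transitions first occur in the correct order.

Add the other transitions in list order. To add $t$, let $t'$ be its predecessor in $u_\ell$. Copy the first token whose last transition has the same source as $t$, and replace that transition by $t$ in the copy. Insert the copy just after the first token ending with $t'$.

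The original token ends with a leading transition that is no later than $t'$ in $u_\ell$. So the copy is placed after the original, and the first $\ell-1$ reduced words do not change. ∎

A *flow graph* is a finite directed multigraph with the following labels. Each vertex $x$ carries a nonempty list $\lambda_x$ of states. Each edge $e:x\to y$ carries an ordered flow, also written $e$, with $\mathrm{pre}(e)=\lambda_x$ and $\mathrm{post}(e)=\lambda_y$.

A *circulation* is a realisation of a nonempty closed walk in which every token ends in the state where it starts.

The *type* of a position $(d,c)$ is $(d,\mathrm{red}(c))$. The set $X$ of types has size at most $|D|(n+1)^n$. A *uniform strategy* is a map $\tau:V\to\Sigma$, where $V\subseteq X$ contains the initial type and has the following closure property. If $x=(d,\lambda)\in V$, and $e$ is legal for $(d,\tau(x))$ with $\mathrm{pre}(e)=\lambda$, then
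$$y=(\delta(d,\tau(x)),\mathrm{post}(e))\in V.$$
These edges $e:x\to y$ form a flow graph $\Gamma_\tau$.

**Lemma 7.** If Spoiler wins every $G_k$, then there is a uniform strategy $\tau$ such that $\Gamma_\tau$ has no circulation.

*Proof.* Write $[k]=\{1,\dots,k\}$. A surjection $[K]\to[k]$ is *rigid* if the first occurrences of $1,\dots,k$ come in that order. We use the following theorem.

> **Dual Ramsey theorem** [GR]. For all $m\le k$ and $p$, there is $K$ with this property. For every $p$-colouring of the rigid surjections $[K]\to[m]$, there is a rigid surjection $\varphi:[K]\to[k]$ such that $g\circ\varphi$ has the same colour for all rigid surjections $g:[k]\to[m]$.

View words as functions on positions. Words reducing to a given list of length $m$ correspond exactly to rigid surjections onto $[m]$. Also, $\mathrm{red}(u\circ\varphi)=\mathrm{red}(u)$ whenever $\varphi$ is rigid.

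For each $K$, define a colouring $\chi_K$ of the positions of $G_K$. A position won by Eve gets colour $\bot$. A position won by Spoiler gets a letter that wins in the least possible number of rounds. Every legal response to this letter strictly decreases that number.

Fix $k\ge n$ and apply the dual Ramsey theorem once for each type, starting from a sufficiently large $K$. Homogeneity obtained for one type survives the later applications, since rigid surjections compose. We obtain a rigid $\varphi:[K]\to[k]$ such that, for $c\in S^k$, the colour $\chi_K(d,c\circ\varphi)$ depends only on the type of $(d,c)$. This defines a map $\tau_k:X\to\Sigma\cup\{\bot\}$.

Some map $\tau$ equals $\tau_k$ for infinitely many $k$. Let $V=\{x:\tau(x)\ne\bot\}$. It contains the initial type, because Spoiler wins every $G_K$.

Consider a legal response $e$ to $\tau(x)$ at $x\in V$. Repeat its last transition until its length is some $k$ with $\tau_k=\tau$, and compose with the corresponding $\varphi$. The result is a legal response to Spoiler's chosen letter at a position of $G_K$ that he wins. He also wins the next position, so its type is in $V$. Thus $\tau$ is a uniform strategy on $V$.

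If $\Gamma_\tau$ had a circulation, we could likewise repeat its last token and compose with $\varphi$. This would give a cycle in $G_K$ along which the number of rounds Spoiler needs strictly decreases. That is impossible. ∎

## 5. Circulation or cut

A *potential* is a map $r:S\to\mathbb N$. For $c\in S^k$, let $r[c]$ be the word $r(c_1)\cdots r(c_k)$, **truncated just after its first odd entry** if it has one. For fixed $k$, no such word is a proper prefix of another. We compare them lexicographically.

Let $t\in T^k$ have sources $c$ and targets $c'$, and let $r,r'$ be potentials. Look for the first transition $p\to q$ in $t$ such that $r(p)\ne r'(q)$ or $r(p)$ is odd. If there is one, $r[c]$ and $r'[c']$ compare as $r(p)$ and $r'(q)$ do. If there is none, they are equal. So the comparison depends only on $\mathrm{red}(t)$.

Given a family $r=(r_x)$ of potentials on a flow graph, we may therefore say that an edge $x\to y$ *decreases*, *preserves* or *increases* $r$. This means that $r_y[c']$ is respectively smaller than, equal to or larger than $r_x[c]$.

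A *cut* is a family of potentials that no edge increases and some edge decreases.

*Example.* Take one vertex with list $pq$, and two edges
$$e=(p{\to}p,\ q{\to}p,\ p{\to}q),\qquad f=(p{\to}p,\ q{\to}q,\ p{\to}q,\ q{\to}p).$$
The potential $r(p)=0$, $r(q)=1$ records the position of the first token in $q$. It is decreased by $e$ and preserved by $f$. The potential $r(p)=2$, $r(q)=0$ is decreased by $f$. So there is no circulation, although each edge would admit one if order were ignored.

**Theorem 8.** Let $\Lambda$ be a strongly connected flow graph with vertex set $V$ and at least one edge. Then $\Lambda$ has a circulation, or a cut with values at most $2n|V|+1$.

*Proof.* Assume that $\Lambda$ has no circulation.

A *slot* is a pair $(x,i)$ with $1\le i\le|\lambda_x|$. It stands for the $i$-th state of $\lambda_x$. Each transition of an edge $e:x\to y$ joins a slot of $x$ to a slot of $y$.

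If $u$ is a prefix of $e$, then $\mathrm{pre}(u)$ and $\mathrm{post}(u)$ are prefixes of $\lambda_x$ and $\lambda_y$. Call their lengths the initial and final *heights* of $u$. A *partial walk* is a walk in $\Lambda$ with a chosen prefix of each of its edges, such that consecutive heights match. By Lemma 6, partial walks have realisations.

**Step 1: filling a closed walk.** Let $W=e_1\cdots e_\ell$ be a nonempty closed walk. Its *network* $N(W)$ has $\ell$ layers arranged cyclically, one for each vertex occurrence in $W$. The nodes of a layer are copies of the slots of that vertex. The transitions of $e_i$ form an ordered *column* of arcs from layer $i-1$ to layer $i$. Paths in $N(W)$ may repeat nodes.

We *fill* arcs as follows, starting with none. An arc is *available* if it is filled or is the first unfilled arc of its column. While some closed path of available arcs contains an unfilled arc, fill all arcs of that path. Each step fills at most one new arc per column, and the filled arcs always form a prefix of each column.

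From now on, "filled" and "available" refer to the end of this process. Two nodes are *linked* if filled paths, possibly empty, join them in both directions. We need three facts.

**(F1)** Every closed path of available arcs is filled.

This holds because the process has stopped.

**(F2)** Some arc is unfilled.

Suppose not. Let $\gamma_1,\gamma_2,\dots$ be the closed paths used by the process, in order. Let $\gamma_j$ have length $w_j\ell$, and put $w=\prod_j w_j$. Start one token at each of the $w_j$ passages of $\gamma_j$ through layer 0, and let it follow $\gamma_j$ for $w\ell$ steps. It ends where it started. At every step, these $w_j$ tokens use exactly the arcs of $\gamma_j$ in the current column.

List the tokens of $\gamma_1$ first, then those of $\gamma_2$, and so on. In each column, each group adds at most the next arc. We obtain a circulation along $W^w$, a contradiction.

**(F3)** Suppose the underlying walk of a partial walk occurs in $W$, read cyclically. Take a realisation, and view its tokens as paths in $N(W)$. If each of the first $j$ tokens has linked endpoints, then these tokens are filled, and the next token, if any, is available.

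Indeed, suppose the tokens before $\gamma$ are filled. At each step they use a prefix of the column, and $\gamma$ uses an arc of that prefix or the next arc. So $\gamma$ is available. If its endpoints are linked, it extends to an available closed path, and (F1) shows that it is filled. Now (F3) follows by induction.

We say that a statement holds *for rich $W$* if there is a finite set of walks of $\Lambda$ such that it holds whenever $W$ contains all of them. Such $W$ exist by strong connectivity. Finitely many statements that hold for rich $W$ also hold together for rich $W$.

**Step 2: an extremal colouring.** A *colouring* consists of integers $0\le b_x\le v_x\le|\lambda_x|$ and a colour for each slot $(x,i)$ with $i\le v_x$. We call $b_x$ the *base height* at $x$. Slots with $i\le b_x$ are *base slots*. Nodes of $N(W)$ inherit these notions.

A transition is *neutral* if it joins two slots of the same colour. A prefix or partial walk is neutral if all its transitions are. The colouring is *good* if the following hold.

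- **(G1)** Every edge $x\to y$ has a neutral prefix from height $b_x$ to height $b_y$.
- **(G2)** Whenever $b_x\le i\le v_x$, some neutral partial walk starts at base height, visits $x$ at height $i$, and ends at base height. If $i=b_x$, it may have length zero.
- **(G3)** For rich $W$, any two base nodes of the same colour are linked.

The colouring with all $b_x=v_x=0$ is good. Choose a good colouring that maximises $\sum_x v_x$ and, subject to this, uses the fewest colours.

If $v_x<|\lambda_x|$, let $z_x=(x,v_x+1)$ be the first uncoloured slot of $x$. For each edge $e:x\to y$, let $u_e$ be its longest neutral prefix. If $u_e\ne e$, let $t_e$ be the next transition.

By (G1), the heights of $u_e$ lie in $[b_x,v_x]$ and $[b_y,v_y]$. The source of $t_e$ is either coloured or equal to $z_x$. In the latter case, $u_e$ has initial height $v_x$ and $u_et_e$ has initial height $v_x+1$. The same holds at the target.

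Define the *residual graph* $R$. Its nodes are the colours and the slots $z_x$. Each $t_e$ gives an arc, with coloured endpoints replaced by their colours. There is no loop at a colour, because $t_e$ is not neutral.

**Step 3: no cycle of $R$ passes through a colour.** Suppose a simple cycle $C$ does. Split $C$ at its colours into segments. A segment $t_{e_1},\dots,t_{e_m}$ leads from a colour $\kappa$ to a colour $\kappa'$, and its inner nodes have the form $z_x$.

The prefixes $u_{e_1}t_{e_1},\dots,u_{e_m}t_{e_m}$ form a partial walk, with height $v_x+1$ at each inner vertex $x$. Its two end heights lie in the ranges covered by (G2). So we can extend it neutrally at both ends to a partial walk $\pi$ from base height to base height.

Take $W$ rich enough that (G3) applies and that $\pi$ occurs in $W$ for every segment. In a realisation of $\pi$, let $\gamma$ be the first token that uses a non-neutral transition.

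At each inner node $z_x$ of the segment, the only arcs of $\pi$ that enter or leave are the two adjacent transitions of the segment. Hence $\gamma$ uses all of $t_{e_1},\dots,t_{e_m}$. It leads from a base node of colour $\kappa$ to a base node of colour $\kappa'$. Every earlier token is neutral, so its endpoints are linked by (G3). By (F3), $\gamma$ is available.

By (G3), the paths $\gamma$ of the successive segments can be joined by filled paths into one closed path. By (F1), it is filled. Thus, for rich $W$, all base nodes whose colours lie on $C$ are linked.

Now merge the colours on $C$ into one. Give that colour to each $z_x$ on $C$, and increase those $v_x$ by one. Keep all $b_x$.

Condition (G1) persists. The walks $\pi$ are now neutral, and give (G2) for the new heights. We have just proved (G3). If $C$ contains some $z_x$, then $\sum_x v_x$ has increased. Otherwise $C$ contains at least two colours, and the number of colours has decreased. Both cases contradict the choice of colouring.

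**Step 4: some arc of $R$ lies on no cycle.** Suppose every arc lies on a cycle. By Step 3, every arc has the form $z_x\to z_y$.

If $z_x$ exists, then every edge $e$ incident with $x$ has a non-neutral transition. So $t_e$ exists, and both ends of $e$ have uncoloured slots. By connectivity, one of two cases holds:

- (i) all slots are coloured, and $u_e=e$ for every edge;
- (ii) every $z_x$ exists, and $t_e$ joins $z_x$ to $z_y$ for every edge $e:x\to y$.

In both cases, $u_e$ goes from height $v_x$ to height $v_y$ for every $e:x\to y$.

Fix a vertex $x$, and take the partial walk given by (G2) for $i=v_x$. For rich $W$ it occurs in $W$. Its tokens have linked endpoints by (G3), and are filled by (F3). Hence $N(W)$ has a layer in which every coloured node is linked to a base node of its colour. By (G3), any two nodes of the same colour in this layer are linked.

Realise the prefixes $u_e$ once around $W$, starting at this layer. Every token is neutral, so it has linked endpoints. By (F3), all the prefixes $u_e$ along $W$ are filled. Every coloured node lies on one of these tokens. Therefore any two nodes of $N(W)$ with the same colour are linked.

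In case (i), all arcs are filled, contradicting (F2).

In case (ii), the arcs $t_e$ are available and form a closed path around $W$. By (F1), they are filled. Give all slots $z_x$ one new colour, and replace both $b_x$ and $v_x$ by $v_x+1$. The prefixes $u_et_e$ give (G1), condition (G2) is trivial, and we have just proved (G3). This contradicts the maximality of $\sum_x v_x$.

**Step 5: the cut.** The graph $R$ has at most $n|V|$ nodes. Give its strongly connected components distinct numbers in $[1,n|V|]$, so that arcs between components go from larger to smaller numbers. Let $\rho$ send each node to the number of its component. Define $r_x$ to take the value

- $2\rho(\kappa)$ on the state of a slot of $x$ with colour $\kappa$;
- $2\rho(z_x)+1$ on the state of $z_x$;
- $0$ on all other states.

For each edge $e$, the transitions of $u_e$ join equal even values. If $u_e=e$, the edge preserves $r$. If $t_e$ stays within a component of $R$, then by Step 3 it joins equal odd values, and again $e$ preserves $r$. Otherwise $t_e$ goes to a strictly smaller value, and $e$ decreases $r$. By Step 4, this last case occurs. So $r$ is a cut. ∎

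## 6. The algorithm

Deleting the decreasing edges of a cut and repeating eventually removes every cycle. The next lemma shows that the number of repetitions is polynomial in $n$, whatever the size of the graph. Put $h=n(n+1)$.

**Lemma 9.** Let $\Gamma$ be a flow graph with vertex set $V$ and no circulation. There are families of potentials $r^1,\dots,r^h$, with values at most $2n|V|+1$, such that every infinite walk has an index $j$ with these properties:

- all but finitely many steps preserve $r^1,\dots,r^{j-1}$ and do not increase $r^j$;
- infinitely many steps decrease $r^j$.

*Proof.* Put $\Gamma_1=\Gamma$. Given $\Gamma_j$, use Theorem 8 to choose a cut on each strongly connected component that contains an edge. Let $r^j$ combine these cuts, with zero potentials at the remaining vertices. Let $\Gamma_{j+1}$ consist of the edges of $\Gamma_j$ that lie within a component and preserve $r^j$.

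It suffices to show that $\Gamma_{h+1}$ is acyclic. Indeed, given an infinite walk, take the largest $j\le h$ such that the walk eventually stays in $\Gamma_j$. It eventually stays in one component of $\Gamma_j$, and it takes edges outside $\Gamma_{j+1}$ infinitely often. This $j$ has the required properties.

Suppose that a vertex $x$ lies on a cycle of $\Gamma_{h+1}$. For each $j\le h+1$, some closed walk of $\Gamma_j$ at $x$ passes through an edge that decreases $r^j$. Realise it by Lemma 6. We obtain words $c,c'$ of equal length, both reducing to $\lambda_x$, such that
$$r^i_x[c]=r^i_x[c']\ \text{ for all } i<j,\qquad r^j_x[c]\ne r^j_x[c'].\tag{1}$$

Let $m_j$ be the position in $\lambda_x$ of the first state on which $r^j_x$ is odd, or $|\lambda_x|+1$ if there is none. On the first $m_j-1$ states of $\lambda_x$, let $\sim_j$ be equality of $r_x^j$-values. For words $c,c'$ of equal length reducing to $\lambda_x$, the equality $r^j_x[c]=r^j_x[c']$ holds exactly when:

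- the $m_j$-th state of $\lambda_x$ first occurs at the same position in $c$ and $c'$; and
- at every earlier position, $c$ and $c'$ have $\sim_j$-equivalent states.

If $m_j=|\lambda_x|+1$, the first condition is void and the second concerns all positions.

Fix $m$ and consider the indices $j$ with $m_j=m$, in increasing order. By (1), each one after the first strictly refines the intersection of the earlier equivalences for this $m$. An equivalence on at most $n$ elements can be strictly refined at most $n-1$ times. So each value of $m$ occurs at most $n$ times. There are at most $n+1$ values, which gives $h+1\le n(n+1)$, a contradiction. ∎

**Proof of Theorem 4.** Let $M=2n|X|+1$. We define a parity game, the *cut game*. A position consists of a type $(d,\lambda)$ and $h$ potentials $r^1,\dots,r^h:S\to\{0,\dots,M\}$. The game starts at the initial type, with zero potentials. A round has three moves.

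1. Spoiler picks a letter $a$.
2. Eve picks a list $e$ that is legal for $(d,a)$ and has $\mathrm{pre}(e)=\lambda$. She loses if there is none.
3. Spoiler picks $h$ new potentials.

The next position has type $(\delta(d,a),\mathrm{post}(e))$ and the new potentials.

For each index, compare the old and the new potential along $e$, as in Section 5. If all are preserved, the round has priority $2h+2$. Otherwise, let $j$ be the least index that is not preserved. The priority is $2j$ for an increase and $2j+1$ for a decrease.

We claim that Eve wins the cut game if and only if she wins some $G_k$.

Suppose she wins $G_k$. She simulates her winning strategy, playing $\mathrm{red}(t)$ whenever it plays $t$. She is never stuck. Let $c$ denote the current word of token states, and follow the values $r^1[c],\dots,r^h[c]$ along the play.

If all these values are eventually constant, the priority is eventually $2h+2$. Otherwise, let $j$ be the least index whose value changes infinitely often. This value ranges over a finite linear order, so it increases infinitely often. The least priority seen infinitely often is then $2j$. In both cases Eve wins.

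Suppose instead that Spoiler wins every $G_k$. Take $\tau$ from Lemma 7 and apply Lemma 9 to $\Gamma_\tau$. At type $x$, Spoiler plays $\tau(x)$. When Eve's answer leads to type $y$, he picks $r^1_y,\dots,r^h_y$. Every infinite play follows a walk in $\Gamma_\tau$. By Lemma 9, its least priority seen infinitely often is $2j+1$ for some $j$. So Spoiler wins, and the claim follows.

There are at most $|D|(n+1)^n$ types, $(M+1)^{nh}$ tuples of potentials, and $(|T|+1)^{|T|}$ lists of transitions. The cut game has $O(n^2)$ priorities. It can therefore be built and solved in time $(2|D||\Sigma|)^{\mathrm{poly}(n+|T|)}$. ∎

This completes the proofs of Theorem 1 and Corollary 2.

**Remark.** The dual Ramsey theorem is used only to prove correctness, so its bounds do not affect the running time. For an explorable automaton, the least number of resolvers can be found by trying $k=1,2,\dots$. We do not show that the doubly exponential bound on this number, known for lower indices [HIK], extends to all parity automata.
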